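# A short proof of the uniqueness of the critical long-range percolation metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Fan and Huang proved that the graph distance of critical long-range percolation on $\mathbb Z^d$ has a scaling limit, and that the limit is characterized by a list of axioms. We give a short proof for all $d\ge1$ and $\beta>0$. The only inputs about the model are two a priori estimates of Bäumler. The main observation is that geodesics must pass through endpoints of long edges, and that by the Mecke formula the environment around such an endpoint is that of a deterministic point.

## 1. Introduction

Fix $d\ge 1$ and $\beta>0$. In critical long-range percolation, distinct $i,j\in\mathbb Z^d$ are joined independently with probability
$$1-\exp\Big(-\beta\int_{i+[0,1)^d}\int_{j+[0,1)^d}|u-v|^{-2d}\,du\,dv\Big).$$
This equals $1$ when $\|i-j\|_\infty=1$. Let $\widehat d$ be the graph distance. Its order of growth was found by Ding and Sly [DS] for $d=1$ and by Bäumler [B] for all $d$. There is $\theta=\theta(d,\beta)\in(0,1)$ with the following two properties.

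**(B1)** [B, Theorem 1.1] For every $p>0$ there is $C$ such that, for all $u\in\mathbb Z^d$,
$$\mathbb P\big(C^{-1}|u|^\theta\le \widehat d(0,u)\le C|u|^\theta\big)\ge1-p.$$

**(B2)** [B, Theorem 6.1] Let $\Gamma_N$ be the diameter of the subgraph induced on $\{0,\dots,N\}^d$. Then for $0<\alpha<1/(1-\theta)$,
$$\sup_{N\ge1}\mathbb E\exp\big((\Gamma_N/N^\theta)^\alpha\big)<\infty.$$

We use the standard coupling of all scales. Let $\mathcal E$ be the Poisson process of unordered pairs of points of $\mathbb R^d$, called *edges*, in which the mean number of edges between disjoint sets $A,B$ is $\beta\int_A\int_B|u-v|^{-2d}du\,dv$. Its law is invariant under translations and dilations.

The *$r$-cells* are the cubes $r(i+[0,1)^d)$, $i\in\mathbb Z^d$. Let $G_r$ be the graph on the $r$-cells in which two cells are adjacent if their closures touch or an edge joins them. Let $d_r(x,y)$ be the distance in $G_r$ between the cells of $x$ and $y$. Then $d_{1/n}$ has the law of $\widehat d(\lfloor n\cdot\rfloor,\lfloor n\cdot\rfloor)$.

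There is also a continuum distance $\ell_\varepsilon(x,y)$. It is the least Euclidean length one must walk to get from $x$ to $y$ when edges longer than $\varepsilon$ may be used for free. Write $\mathbf 1=(1,\dots,1)$.

**Theorem 1.** *There is a random continuous pseudometric $D$ on $\mathbb R^d$, determined by $\mathcal E$, such that*
$$\frac{d_{1/n}}{\operatorname{median}\,d_{1/n}(0,\mathbf 1)}\to D\qquad\text{and}\qquad\frac{\ell_{1/n}}{\operatorname{median}\,\ell_{1/n}(0,\mathbf 1)}\to D$$
*in probability, locally uniformly on $\mathbb R^{2d}$. In particular, if $\widehat a_n$ is the median of $\widehat d(0,n\mathbf 1)$, then $\widehat a_n^{-1}\widehat d(\lfloor n\cdot\rfloor,\lfloor n\cdot\rfloor)$ converges in law to $D$.*

**Theorem 2.** *$D$ is a strong LRP metric, and it vanishes only on the diagonal and on edges. Every weak LRP metric is almost surely a deterministic positive multiple of $D$.*

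The axioms for strong and weak LRP metrics are recalled in Section 7. They play no role in the proof of Theorem 1.

### Previous work and what is new

These theorems are due to Ding, Fan and Huang [DFH, Theorems 1.1, 1.4, 1.5 and 1.10]. Theirs is the only earlier proof I know of. It follows the work of Gwynne–Miller [GM] and Ding–Gwynne [DG] on Liouville quantum gravity, and has four parts:

- constructing subsequential limits and proving their measurability by the Efron–Stein inequality;
- proving bi-Lipschitz equivalence;
- quantifying the optimality of the bi-Lipschitz constants;
- showing that geodesics use shortcuts, by a counting argument with four nested scales of good cubes, addition and deletion of edges, and Radon–Nikodym estimates.

What is new here is the proof. One self-improvement statement, Proposition 7, replaces all four parts and applies directly to the approximating metrics. It yields a comparison theorem, Theorem 8, which assumes no lower bound on the metric being compared with the graph distance. No result of [DFH] is used.

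Here is the idea. Suppose two metrics satisfy $aD-b\widetilde D\ge0$, and the inequality is strict on average for the cost of crossing an annulus.

1. With positive probability it is then strict for *every* crossing. It suffices that the two shells bordering the annulus contain so many edges that their $\widetilde D$-diameters are negligible.
2. Well-separated scales are nearly independent, so a given point is very likely to be surrounded by such an annulus.
3. By the Mecke formula, so is an endpoint of a long edge.
4. Since $\theta<1$, geodesics use long edges all along their way. They therefore cross many such annuli, and the inequality improves.

The strategy of contradicting the optimality of a Lipschitz constant comes from [GM]. Coarse graining and path counting are used as in [DS, B, DFH]. Tiling two shells by small cubes and prescribing edges between the tiles appears, for a different purpose, in [DFH2].

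### Notation and standard tools

Cubes are axis-parallel and, unless stated otherwise, half-open. $Q(z,r)$ is the cube with centre $z$ and side $r$, and $\lambda Q(z,r)=Q(z,\lambda r)$. Constants $C,c$ may change from line to line. All $\sigma$-fields are completed, so that infima over paths are measurable. Integrating the intensity gives
$$\mathbb E\,\#\{\text{edges longer than }h\text{ with an endpoint in }Q(z,r)\}\le C(r/h)^d.\tag{1}$$

We use Kolmogorov's zero–one law and the following two facts.

*Mecke formula* [LP, Chapter 4]. For $f\ge0$, the expectation $\mathbb E\sum_{e\in\mathcal E}f(e,\mathcal E\setminus\{e\})$ is the integral of $\mathbb Ef(e,\mathcal E)$ against the intensity. The same holds for tuples of distinct edges.

*Finner's inequality* [F]. If $f_1,\dots,f_k\ge0$ are functions of independent variables, and each variable affects at most $m$ of the functions, then $\mathbb E\prod f_i\le\prod(\mathbb Ef_i^m)^{1/m}$.

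## 2. Coarse graining and upper bounds

**Lemma 3.** *There is $C_0=C_0(d,\beta)$ with the following property. For each $r$-cell $Q$, let $X_Q\ge0$ satisfy $\mathbb Ee^{X_Q}\le2$ and be determined by the edges having an endpoint within distance $10dr$ of $Q$. Fix a cell $Q_1$ and $t\ge0$. With probability at least $1-e^{-t}$, every self-avoiding path $Q_1,\dots,Q_k$ in $G_r$ satisfies $\sum_iX_{Q_i}\le C_0(k+t)$.*

*Proof.* Each edge affects at most $m=m(d)$ of the variables. For fixed distinct cells, the inequalities of Finner and Markov give
$$\mathbb P\Big(\sum_iX_{Q_i}>C_0(k+t)\Big)\le2^ke^{-C_0(k+t)/m}.$$
The cells form a path with probability $\prod_i p(Q_i,Q_{i+1})$, where $p$ is the probability of adjacency. Since $p$ decays with exponent $2d$, the sum $\kappa=\sum_{Q'\ne Q}p(Q,Q')^{2/3}$ is finite.

Using $\mathbb P(E\cap F)\le\mathbb P(E)^{2/3}\mathbb P(F)^{1/3}$, the probability of failure is at most
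$$\sum_{k\ge1}\kappa^{k-1}2^{k/3}e^{-C_0(k+t)/(3m)}.$$
This is at most $e^{-t}$ if $C_0$ is large. ∎

The next definition covers all the metrics we need to compare.

A *model of mesh $\varepsilon$* has two kinds of steps.

- A *long step* is an edge longer than $\varepsilon$. All long steps have the same deterministic cost, which lies in $[0,\varepsilon^\theta]$.
- A *short step* is any pair $x,y$ with $|x-y|\le\varepsilon$. Its cost $w(x,y)=w(y,x)\ge0$ is a measurable function of $x$, $y$ and the edges contained in the ball $B(x,2\varepsilon)$.

A *path* is a finite sequence of points joined by steps. Its cost is the sum of the costs of its steps. The *distance* between two points or sets is the infimum of the costs of paths between them. Note that edges longer than $4\varepsilon$ do not affect the cost of any short step.

A *scheme* is a sequence of models with meshes $1\ge\varepsilon_n\to0$ and distances $D_n$, satisfying two conditions.

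**(S1)** There is $A_0$ such that $\mathbb E\exp(W_n(z)/(A_0\varepsilon_n^\theta))\le2$ for all $n$ and $z$. Here $W_n(z)$ is the supremum of the costs of short steps starting within distance $\varepsilon_n$ of $z$.

**(S2)** The law of $D_n$ is invariant under translations by $\varepsilon_n\mathbb Z^d$.

In both of the following examples, any sequence of meshes tending to $0$ gives a scheme.

- In the *lattice model* of mesh $s$, short steps inside an $s$-cell are free and all other steps cost $s^\theta$. Its distance is $L_s:=s^\theta d_s$.
- In the *continuum model* of mesh $\varepsilon$, long steps are free and $w(x,y)=\varepsilon^{\theta-1}|x-y|$. Its distance is $\varepsilon^{\theta-1}\ell_\varepsilon$.

Let $\operatorname{diam}_n(Q)$ be the diameter of the closed cube $\overline Q$ when only paths inside $\overline Q$ are allowed.

**Lemma 4.** *Every scheme satisfies the following, with $A_1,C_1$ depending only on $A_0,d,\beta$.*

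*(a) For every cube $Q$ of side $r\ge\varepsilon_n$, we have $\mathbb E\exp(\operatorname{diam}_n(Q)/(A_1r^\theta))\le2$.*

*(b) Let $r>\varepsilon_n$, $t\ge1$, and let $Q$ be an $r$-cell. With probability at least $1-e^{-t}$,*
$$D_n(x,y)\le C_1r^\theta(d_r(x,y)+t)\quad\text{for all }x\in Q,\ y\in\mathbb R^d.$$

*(c) For bounded $K$ and $\varepsilon_n\le h\le1/2$,*
$$\mathbb E\sup\{D_n(x,y):x,y\in K,\ |x-y|\le h\}\le C_Kh^\theta\log(1/h).$$

*Proof.* (a) Put $N=\lceil dr/\varepsilon_n\rceil$ and divide $Q$ into $N^d$ equal cells. Their side lies between $\varepsilon_n/(2d)$ and $\varepsilon_n/d$. By translation invariance of $\mathcal E$, Lemma 3 and (B2) apply to this grid. Let $\Gamma$ be the diameter of the graph on these cells.

Any two points of $\overline Q$ are joined by a path that follows a self-avoiding sequence of at most $\Gamma+1$ cells and takes at most two steps from each. A step from the cell with centre $z$ costs at most $W_n(z)+\varepsilon_n^\theta$. Apply Lemma 3 to the variables $W_n(z)/(A_0\varepsilon_n^\theta)$, with a union bound over the starting cell. With probability at least $1-e^{-t}$,
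$$\operatorname{diam}_n(Q)\le C\varepsilon_n^\theta(\Gamma+1+\log N+t)\le Cr^\theta(\Gamma N^{-\theta}+1+t).$$
Together with (B2), this gives a uniform exponential tail for $\operatorname{diam}_n(Q)/r^\theta$.

(b) Follow a geodesic $Q_1,\dots,Q_k$ of $G_r$ from the cell of $x$ to the cell of $y$. Consecutive cells touch or are joined by a long step. Hence $D_n(x,y)\le\sum_i(\operatorname{diam}_n(Q_i)+r^\theta)$. Apply (a) and Lemma 3.

(c) The supremum is at most twice the largest diameter of the $O(h^{-d})$ cells of side $h$ that meet $K$. Apply (a). ∎

For random functions $X_n$ on $\mathbb R^{2d}$, write $X_n\to0$ for locally uniform convergence in probability. Write $X_n\gtrsim0$ if the negative parts tend to $0$ in this sense. The convergence is then also uniform on any random bounded set that does not depend on $n$. For linear combinations of distances of schemes, Lemma 4(c) shows that it suffices to check either property at each fixed pair $(x,y)$.

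### Crossings

Let $Q$ be a cube of side $r$. A *crossing* of $Q$ is a path whose first point is its only point in $Q$, and whose last point is its only point outside $3Q$. Every path from $Q$ to $(3Q)^c$ contains a crossing. By (1), all crossings of $Q$ lie in a random bounded set that does not depend on $n$.

Define
$$T_n(Q)=\inf\{\text{cost of a crossing of }Q\}=D_n(Q,(3Q)^c),$$
$$H_n^\eta(Q)=\inf\{\text{cost of a crossing of }Q\text{ with all steps of length}\le\eta r\}.$$
Since $T_n(Q)\le\operatorname{diam}_n(5Q)$, we have $\mathbb ET_n(Q)^2\le Cr^{2\theta}$ when $\varepsilon_n\le r$. Moreover, for each $z$,
$$\mathbb ET_n(Q(z,r))-\mathbb ET_n(Q(0,r))\to0.\tag{2}$$
Indeed, (S2) reduces (2) to a shift of length at most $\sqrt d\,\varepsilon_n$, which Lemma 4(c) controls.

Let $\mathcal N^\eta(Q)$ be the event that no edge longer than $\eta r$ has an endpoint in $3Q$. Its probability $\nu(\eta)>0$ does not depend on $Q$. Once $4\varepsilon_n\le\eta r$, the variable $H_n^\eta(Q)$ depends only on edges of length at most $\eta r$. Hence, jointly for any two schemes,
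$$H_n^\eta(Q)\text{ is independent of }\mathcal N^\eta(Q),\quad\text{and}\quad T_n(Q)=H_n^\eta(Q)\text{ on }\mathcal N^\eta(Q).\tag{3}$$

## 3. Paths without long edges are expensive

**Lemma 5.** *Let $0<s_k\le2^{-k}$. Almost surely the following holds. Suppose that, for infinitely many $k$, $\pi_k$ is a path in the lattice model of mesh $s_k$. Suppose the starting points stay bounded, the Euclidean diameters stay bounded below, and the length of the longest step tends to $0$. Then the cost of $\pi_k$ tends to infinity.*

*Proof.* Let $L^\eta_s$ be the lattice distance using only steps of length at most $\eta$. For cubes $A,B$, put
$$f(A,B)=\lim_{\eta\downarrow0}\ \liminf_kL^\eta_{s_k}(A,B).$$
For every $\eta>0$, this is determined by the edges shorter than $\eta$. By the zero–one law it is almost surely constant.

By (B1) and Lemma 4(a), there are $c_1>0$ and $0<\lambda\le1/(2d)$ with the following property. For every $\rho>0$ and all cubes $A,B$ of side $\lambda\rho$ at distance at least $\rho$,
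$$\mathbb P(L_s(A,B)>c_1\rho^\theta)\ge3/4\quad\text{for all small }s.\tag{4}$$
We claim that $f(A,B)\ge c_2\rho^\theta$ for such cubes, where $c_2=c_1/(2C_1)$.

Suppose not. Then almost surely $L_{s_k}(A,B)<c_2\rho^\theta$ for infinitely many $k$. Apply Lemma 4(b) with $r=s_k$ and $t=s_k^{-\theta/2}$ to each of the $O(s_k^{-d})$ cells meeting $A$. The failure probabilities are summable in $k$. So there is $k_0$ such that, for any $k_1$ and all sufficiently small $s$, with probability at least $3/4$,
$$L_s(A,B)\le C_1\big(L_{s_k}(A,B)+c_2\rho^\theta\big)\quad\text{for all }k\in[k_0,k_1].$$
Choose $k_1$ so that, with probability at least $3/4$, some $k\in[k_0,k_1]$ has $L_{s_k}(A,B)<c_2\rho^\theta$. Then $L_s(A,B)\le c_1\rho^\theta$ with probability at least $1/2$. This contradicts (4) and proves the claim.

Almost surely the claim holds for all rational $\rho$ and all pairs of $\lambda\rho$-cells at distance at least $\rho$. Suppose each $\pi_k$ reaches distance $h>0$ from its starting point. For large $k$, it begins with $\lfloor h/(3\rho)\rfloor$ consecutive pieces, each having endpoints at distance between $2\rho$ and $3\rho$. Each piece joins one of a fixed finite family of such pairs of cells. Therefore
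$$\liminf_k\operatorname{cost}(\pi_k)\ge\lfloor h/(3\rho)\rfloor\, c_2\rho^\theta.$$
Let $\rho\to0$ and use $\theta<1$. ∎

Say that a scheme has *no highways along* a sequence $r_j\to0$ if, for every $M$,
$$\lim_{\eta\downarrow0}\ \limsup_j\ \sup_{Q\text{ of side }r_j}\ \limsup_n\ \mathbb P\big(H_n^\eta(Q)\le Mr_j^\theta\big)=0.$$

Lattice schemes have no highways along any sequence. By scaling, this follows from
$$\lim_{\eta\downarrow0}\ \limsup_{s\downarrow0}\ \sup_{Q\text{ of side }1}\ \mathbb P\big(H^\eta(Q)\le M\text{ in the lattice model of mesh }s\big)=0.\tag{5}$$
If (5) failed, there would be $\eta_k\to0$, $s_k\le2^{-k}$ and unit cubes $Q_k$ for which these probabilities stay bounded below. After translating by $s_k\mathbb Z^d$, we may assume that the cubes stay bounded. With positive probability infinitely many of the events occur, contradicting Lemma 5.

Combining (3), (5) and scaling, there is $c_0>0$ such that every lattice scheme satisfies
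$$\liminf_n\mathbb ET_n(Q)\ge c_0r^\theta\quad\text{for every cube }Q\text{ of side }r.\tag{6}$$

## 4. A forced gain near a given point

Fix two schemes $(D_n)$ and $(\widetilde D_n)$, and numbers $a,b\in[0,1]$. Quantities with a tilde refer to the second scheme. For a path $\pi$ of the first scheme from $u$ to $v$, define
$$\operatorname{gain}(\pi)=a\operatorname{cost}(\pi)-b\widetilde D_n(u,v).$$
By the triangle inequality, the gain of a path is at least the sum of the gains of its pieces. Put
$$g(\rho)=\liminf_n\ \rho^{-\theta}\,\mathbb E\big[aT_n(Q(z,\rho))-b\widetilde T_n(Q(z,\rho))\big].$$
This function is bounded, and by (2) it does not depend on $z$.

**Lemma 6.** *For all $\delta,p>0$ there are $J\in\mathbb N$ and $\lambda>0$ with the following property. Suppose $\rho_0,\dots,\rho_J>0$ satisfy $\rho_i\le\lambda\rho_{i-1}$ and $g(\rho_i)>\delta$ for $1\le i\le J$. Then there are events $F_n(z)$, determined by the edges with an endpoint in $Q(z,\rho_0)$, such that:*

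- *$\liminf_n\mathbb P(F_n(z))\ge1-p$ for each $z$;*
- *on $F_n(z)$, every path from $z$ to $Q(z,\rho_0)^c$ has a subpath inside $Q(z,\rho_0)$ with gain at least $\delta\rho_J^\theta/4$.*

*Proof.* We only consider $n$ for which both meshes are small compared with the lengths introduced below. For other $n$, take $F_n(z)$ to be empty.

*One scale.* Let $Q=Q(z,\rho)$ with $g(\rho)>\delta$. Let $\Lambda$ be a large odd integer, and tile the two shells
$$S_1=Q\setminus\Lambda^{-1}Q,\qquad S_2=\Lambda Q\setminus3Q$$
by cubes of side $\rho/\Lambda$. Let $F(Q)$ be the event that:

1. $aT_n(Q)-b\widetilde T_n(Q)\ge\delta\rho^\theta/2$;
2. no edge joins $\Lambda^{-1}Q$ to $Q^c$, or $3Q$ to $(\Lambda Q)^c$;
3. every tile has $\widetilde{\operatorname{diam}}_n\le\delta\rho^\theta/20$;
4. any two distinct tiles of the same shell are joined by an edge longer than $\rho/\Lambda$.

Suppose $F(Q)$ holds. By condition 2, every crossing of $Q$, in either scheme, starts in $S_1$ and ends in $S_2$. By conditions 3 and 4, any two points of the same shell are at $\widetilde D_n$-distance at most $\delta\rho^\theta/10+\widetilde\varepsilon_n^{\,\theta}\le\delta\rho^\theta/8$. Hence
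$$\widetilde D_n(u,v)\le\widetilde T_n(Q)+\delta\rho^\theta/4\quad\text{for all }u\in S_1,\ v\in S_2.$$
By condition 1, *every* crossing of $Q$ therefore has gain at least $\delta\rho^\theta/4$. It also lies inside $\Lambda Q$.

We next bound $\mathbb P(F(Q))$ from below. For large $n$, the variable $Y=\rho^{-\theta}(aT_n(Q)-b\widetilde T_n(Q))$ has $\mathbb EY\ge\delta$ and $\mathbb EY^2\le C$. By Cauchy–Schwarz, condition 1 has probability at least $q_0=\delta^2/(4C)$. By (1) and Lemma 4(a), the probability that condition 2 or 3 fails is at most
$$C\Lambda^{-d}+2\Lambda^{2d}e^{-c\delta\Lambda^\theta}.$$
Fix $\Lambda$ so that this is at most $q_0/2$.

By scaling, condition 4 has a positive probability depending only on $\Lambda,d,\beta$. It is independent of conditions 1–3. Indeed, the edges it concerns cannot be steps of a crossing, do not lie within a tile, do not appear in condition 2, and are too long to affect short steps. Thus $\mathbb P(F(Q))\ge q$ for large $n$, where $q>0$ does not depend on $z$ or $\rho$.

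*Many scales.* Let $Q_i=Q(z,\rho_i)$ and $F_n(z)=\bigcup_{i=1}^JF(Q_i)$. Take $\lambda\le\Lambda^{-2}/8$. The event $F(Q_i)$ depends only on edges having an endpoint in $2\Lambda Q_i$ and an endpoint outside $(2\Lambda)^{-1}Q_i$. By (1), the expected number $\sigma$ of edges of this kind for two different indices is at most $CJ^2(\Lambda^2\lambda)^d$.

Conditionally on there being no such edge, the events $F(Q_i)$ are independent, and each has probability at least $q-\sigma$. So for large $n$,
$$\mathbb P(F_n(z)^c)\le\sigma+(1-q+\sigma)^J.$$
Choose $J$ with $(1-q/2)^J\le p/2$, and then $\lambda$ with $\sigma\le\min(p,q)/2$. Finally, a path from $z$ to $Q(z,\rho_0)^c$ contains a crossing of every $Q_i$, $1\le i\le J$. ∎

## 5. Self-improvement and comparison

We keep the notation of Section 4.

**Proposition 7.** *Let $a>0$ and suppose $\Delta_n:=aD_n-b\widetilde D_n\gtrsim0$. Suppose that $(D_n)$ has no highways along $r_j\to0$, and that for some $\delta>0$,*
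$$\liminf_jg(2^{-i}r_j)>\delta\quad\text{for infinitely many }i\in\mathbb N.\tag{7}$$
*Then $\Delta_n-c(D_n+\widetilde D_n)\gtrsim0$ for some $c>0$.*

*Proof.* **Step 1: good cells.** Let $p_0=e^{-2C_0}$ and write $r=r_j$. By Lemma 4(a) and the absence of highways, we can fix $\eta\in(0,1/2)$ with the following property. For all large $j$ and each $r$-cell $Q$, the condition

**(G1)** $\quad aH_n^\eta(Q)\ge\widetilde{\operatorname{diam}}_n(5Q)+r^\theta$

fails with probability less than $p_0/2$ for all large $n$.

Let $p>0$ be small, and take $J,\lambda$ from Lemma 6. By (7), there are fixed integers $i_1<\dots<i_J$ such that, for all large $j$, the lemma applies with $\rho_0=r$ and $\rho_m=2^{-i_m}r$. Consider the condition

**(G2)** for every edge $e$ longer than $\eta r$ and every endpoint $z\in3Q$ of $e$, the configuration $\mathcal E\setminus\{e\}$ satisfies $F_n(z)$.

By the Mecke formula, (G2) fails with probability at most
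$$C(\eta r)^{-d}\int_{3Q}\mathbb P(F_n(z)^c)\,dz.$$
By Fatou's lemma, the upper limit of this as $n\to\infty$ is at most $C\eta^{-d}p$. Fix $p$ so that this is less than $p_0/2$.

Call $Q$ *good* if (G1) and (G2) hold, and *bad* otherwise. For fixed large $j$, each cell $Q$ is bad with probability at most $p_0$ once $n\ge n(Q)$, for some deterministic $n(Q)$. Goodness is determined by the edges with an endpoint within distance $10dr$ of $Q$.

**Step 2: each good cell forces a gain.** Let $\gamma=\min(1,\delta2^{-i_J\theta}/4)$, which does not depend on $j$. Take $n$ so large that both meshes are less than $\eta r/4$. Let $\pi$ be a simple path, meaning one with no repeated point, that visits a good cell $Q$ and has both ends outside $5Q$. We claim that $\pi$ has a subpath inside $5Q$ with gain at least $\gamma r^\theta$.

The path contains a crossing of $Q$. If all steps of this crossing have length at most $\eta r$, the claim follows from (G1).

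Otherwise $\pi$ leaves some point $z\in3Q$ by an edge $e$ longer than $\eta r$. Since $\pi$ is simple, its part before $z$ does not use $e$. Reversed, that part is a path in $\mathcal E\setminus\{e\}$ from $z$ to the complement of $Q(z,r)\subset5Q$. By (G2), it has a subpath with the required gain in the configuration $\mathcal E\setminus\{e\}$. Restoring $e$ leaves the cost of the subpath unchanged and can only decrease $\widetilde D_n$. This proves the claim.

**Step 3: adding the gains.** Fix $x\ne y$ and a large $j$. Put $k=d_r(x,y)$ and $t=\log(1/r)$. Let $\pi$ be a simple path from $x$ to $y$ of cost at most $D_n(x,y)+1/n$.

The cells visited by $\pi$ form a walk in $G_r$. Erase its loops and keep the first $k$ cells. They lie in the ball $\mathcal B$ of radius $k$ in $G_r$ around the cell of $x$. This ball is almost surely finite and does not depend on $n$.

Apply Lemma 3 with $X_Q=2C_0$ if $Q$ is bad and $n\ge n(Q)$, and $X_Q=0$ otherwise. With probability tending to $1$, we have $n\ge n(Q)$ for all $Q\in\mathcal B$. So with probability at least $1-r-o(1)$, at most $(k+t)/2$ of our $k$ cells are bad.

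Discard the bad cells and the at most $2\cdot5^d$ cells for which $5Q$ contains $x$ or $y$. Among the remaining cells, keep a largest residue class modulo $5$. This leaves at least $5^{-d}(k-t)/2-2$ good cells whose enlargements $5Q$ are disjoint. By Step 2, they give disjoint subpaths of $\pi$, each with gain at least $\gamma r^\theta$.

The rest of $\pi$ consists of at most $k+1$ pieces. A piece from $u$ to $v$ has gain at least $\Delta_n(u,v)$, and $u,v$ lie in a bounded set determined by $\mathcal B$. Since $\Delta_n\gtrsim0$, the total gain of these pieces is at least $-o(1)$ in probability. On the other hand, $\operatorname{gain}(\pi)\le\Delta_n(x,y)+1/n$.

Now apply Lemma 4(b) to both schemes. With probability at least $1-3r-o(1)$ as $n\to\infty$,
$$\Delta_n(x,y)\ge\gamma r^\theta\Big(\frac{k-t}{2\cdot5^d}-3\Big)\qquad\text{and}\qquad(D_n+\widetilde D_n)(x,y)\le Cr^\theta(k+t).$$
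On this event,
$$\Delta_n(x,y)-c(D_n+\widetilde D_n)(x,y)\ge-Cr^\theta\log(1/r),$$
with $c,C>0$ independent of $j,x,y$. Let $j\to\infty$. ∎

**Theorem 8 (comparison).** *Let $(D_n)$ be any scheme and let $s_n\to0$. There are a subsequence and a constant $c\in[0,\infty)$ such that $D_n-cL_{s_n}\to0$ along the subsequence.*

*Proof.* Use superscripts $L$ and $D$ for the two schemes. Pass to a subsequence along which $\mathbb ET_n^L(Q(0,\rho))$ and $\mathbb ET_n^D(Q(0,\rho))$ converge for all $\rho\in2^{\mathbb Z}$.

Put $S_n=L_{s_n}+D_n$. Let $\tau_+$ be the least and $\tau_-$ the greatest number in $[0,1]$ such that
$$\Delta_n^+:=\tau_+S_n-D_n=\tau_+L_{s_n}-(1-\tau_+)D_n\gtrsim0,$$
$$\Delta_n^-:=D_n-\tau_-S_n=(1-\tau_-)D_n-\tau_-L_{s_n}\gtrsim0.$$
These extrema are attained because the supremum of $S_n$ on each bounded set is tight.

If $\tau_-\ge\tau_+$, then $\Delta_n^+\to0$. In that case (B1) forces $\tau_+<1$, and the theorem holds with $c=\tau_+/(1-\tau_+)$.

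Suppose instead that $\tau_-<\tau_+$. Then both $\Delta_n^+$ and $\Delta_n^-$ have the form in Proposition 7 with $a>0$. By extremality, neither satisfies its conclusion. Let $g_+$ and $g_-$ be the corresponding functions $g$. Since $\Delta^+_n+\Delta^-_n=(\tau_+-\tau_-)S_n$, the bound (6) gives $\delta>0$ such that
$$g_+(\rho)+g_-(\rho)\ge3\delta\quad\text{for all }\rho\in2^{\mathbb Z}.\tag{8}$$

For a cube $Q$ of side $r\in2^{\mathbb Z}$, put
$$Y_n=r^{-\theta}\big(\tau_+T_n^L(Q)-(1-\tau_+)T_n^D(Q)\big).$$
Apply $\Delta_n^+\gtrsim0$ to the endpoints of an optimal lattice crossing. It follows that the negative part of $Y_n$ tends to $0$ in probability, and hence in $L^1$ by the second moment bound. Therefore $g_+(r)\ge0$, and
$$\limsup_n\mathbb P(Y_n>1)\le g_+(r).\tag{9}$$

The lattice scheme has no highways along $2^{-j}$. So if $\liminf_jg_+(2^{-j})$ were positive, Proposition 7 would apply to $\Delta_n^+$. Hence there is a sequence $r_j\to0$ in $2^{\mathbb Z}$ with $g_+(r_j)\to0$.

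By (3) and (9), for each $\eta$ and each cube $Q$ of side $r_j$,
$$\limsup_n\mathbb P\Big(\tau_+H_n^{\eta,L}(Q)-(1-\tau_+)H_n^{\eta,D}(Q)>r_j^\theta\Big)\le\frac{g_+(r_j)}{\nu(\eta)}.$$
The right side tends to $0$ as $j\to\infty$. Off the event on the left, $H_n^{\eta,D}(Q)\ge\tau_+H_n^{\eta,L}(Q)-r_j^\theta$. Thus $(D_n)$ also has no highways along $r_j$.

Pass to a subsequence of $(r_j)$ along which $g_\pm(2^{-i}r_j)$ converge for every $i$. By (8), one of $g_+$ and $g_-$ satisfies (7). Proposition 7 then applies to $\Delta_n^+$ or to $\Delta_n^-$, a contradiction. ∎

## 6. Proof of Theorem 1

**Convergence.** Let $\mu(s)=\mathbb EL_s(0,\mathbf 1)$. By (B1) and Lemma 4(a), it is bounded above and away from zero for small $s$.

Call a scheme *nondegenerate* if $\liminf_n\mathbb ED_n(0,\mathbf 1)>0$. For such a scheme, uniform integrability gives $\mathbb ED_n(0,\mathbf 1)-c\mu(s_n)\to0$ along the subsequence in Theorem 8. In particular $c>0$. Since the theorem can be applied to any subsequence, along the full sequence we get
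$$\frac{D_n}{\mathbb ED_n(0,\mathbf 1)}-\frac{L_{s_n}}{\mu(s_n)}\to0.$$

Take $D_n=L_{s'_n}$ for an arbitrary second sequence $s_n'\to0$. This shows that $L_s/\mu(s)$ is Cauchy in probability as $s\to0$, locally uniformly. Its limit $\overline D$ is a pseudometric determined by $\mathcal E$, and it is continuous by Lemma 4(c). We conclude that
$$D_n/\mathbb ED_n(0,\mathbf 1)\to\overline D\quad\text{for every nondegenerate scheme.}\tag{10}$$

**The continuum scheme is nondegenerate.** We count paths as in [DS]. Consider sequences of $m\ge0$ distinct edges longer than $1$, oriented as $(u_1,v_1),\dots,(u_m,v_m)$. Put $v_0=0$ and $l=\sum_i|u_i-v_{i-1}|$. By the Mecke formula, for large $\lambda$,
$$\mathbb E\sum_{\text{sequences}}e^{m-\lambda l}\le\sum_{m\ge0}(C\lambda^{-d})^m<\infty.$$
So there is an almost surely finite $Z\ge0$ with $m\le\lambda l+Z$ for all such sequences.

A route that uses $m$ edges and walks a total length $l'$ gives a path in $G_1$ of length at most $C(l'+m+1)$. Hence $d_1(0,y)\le C(\ell_1(0,y)+Z+1)$ for all $y$. Nondegeneracy follows from (B1) and scaling.

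**Normalizing by the median.** The variable $X=\overline D(0,\mathbf 1)$ is almost surely positive by (B1). We show that its median is unique. Otherwise there are $0<m_1<m_2$ with $\mathbb P(m_1<X<m_2)=0$ and $\mathbb P(X\ge m_2)>0$.

Define $\overline D$ as the limit along a fixed almost surely convergent sequence of lattice models. Adding an edge $\{u,v\}$ to $\mathcal E$ then changes $X$ to
$$X^{uv}=\min\big\{X,\ \overline D(0,u)+\overline D(v,\mathbf 1),\ \overline D(0,v)+\overline D(u,\mathbf 1)\big\}.$$
By the Mecke formula, almost surely $X^{uv}\notin(m_1,m_2)$ for almost every $(u,v)$. But $X^{uv}$ is continuous in $(u,v)$, vanishes at $(0,\mathbf 1)$, and equals $X$ when $u=v$. On the event $X\ge m_2$, it therefore lies in $(m_1,m_2)$ on a nonempty open set. This is a contradiction.

Convergence in law to a variable with a unique median implies convergence of the medians. Theorem 1 now follows from (10), with $D=\overline D/\operatorname{median}(X)$. ∎

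## 7. The axiomatic characterization

Let $D$ be a continuous pseudometric on $\mathbb R^d$. A *curve* is a $D$-continuous map from a compact interval to $\mathbb R^d$, so it may jump between points at distance zero. The internal distance $D(x,y;U)$ is the infimum of the $D$-lengths of curves from $x$ to $y$ in $U$. Here a curve is *in* $U$ if the closure of its range is contained in $U$. Write $\operatorname{diam}(U;D)$ for the corresponding diameter.

Following [DFH, Definition 1.3], a random continuous pseudometric determined by $\mathcal E$ is a *strong LRP metric* if it satisfies these axioms.

- **I.** Any two points $x,y$ are joined by a curve of length $D(x,y)$.
- **II.** For each open $U$, $D(\cdot,\cdot;U)$ is determined by the edges with both endpoints in $U$.
- **III.** $D(x,y)=0$ for every edge $\{x,y\}$.
- **IV.** $D(r\cdot+z,r\cdot+z)$ has the law of $r^\theta D$ for all $r>0$ and $z$.
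- **V.** $D(0,([-1,1]^d)^c)>0$ almost surely, and $\mathbb E\exp(\operatorname{diam}([0,1]^d;D)^\alpha)<\infty$ for $0<\alpha<1/(1-\theta)$.

It is a *weak LRP metric* [DFH, Definition 1.7] if it satisfies I–III, IV for $r=1$, and the following.

- **V′.** The family $r^\theta/D(0,([-r,r]^d)^c)$, $r>0$, is tight. Also $\sup_{r>0}\mathbb E\exp((r^{-\theta}\operatorname{diam}([0,r]^d;D))^\alpha)<\infty$ for $0<\alpha<1/(1-\theta)$.

The next two subsections prove Theorem 2.

### 7.1 The limit is a strong LRP metric

It suffices to treat $\overline D$. Fix $s_k\le2^{-k}$ such that $D_k:=L_{s_k}/\mu(s_k)\to\overline D$ almost surely, locally uniformly. Costs are normalized in the same way.

**Axioms III and IV.** Axiom III is immediate. Translation invariance follows from (S2) and continuity.

Since $L_s(r\cdot,r\cdot)$ has the law of $r^\theta L_{s/r}$, the function $\overline D(r\cdot,r\cdot)$ has the law of $\varphi(r)r^\theta\overline D$, where $\varphi(r)$ is any limit point of $\mu(s/r)/\mu(s)$. This identity in law determines $\varphi(r)$ and shows that $\varphi$ is multiplicative. It is also bounded above and away from zero, so $\varphi\equiv1$.

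**Exit costs.** Fix $z$ and $r$. By (1), the first points at which paths exit $Q(z,r)$ lie in a bounded set. Hence almost surely
$$D_k(z,Q(z,r)^c)\to\overline D(z,Q(z,r)^c).$$
The limit is almost surely positive, by (6) and Lemma 6 with $a=1$, $b=0$. This gives the first half of V, and two further almost sure facts.

- **(E1)** By IV, $\overline D(0,Q(0,R)^c)\uparrow\infty$ as $R\to\infty$. So for large $k$, paths of bounded cost that start in a bounded set stay in a bounded set.
- **(E2)** Let $e$ be any edge, $z$ an endpoint of $e$, and $r>0$. By the Mecke formula, the least cost of leaving $Q(z,r)$ from $z$ without using $e$ has positive lower limit as $k\to\infty$.

**Axioms I and V.** Take paths from $x$ to $y$ whose costs converge, and parametrize them by cost. By (E1) and Tychonoff's theorem they have a pointwise cluster point $P$. It satisfies $\overline D(P(t),P(t'))\le|t-t'|$.

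Applied to optimal paths, this proves I. Applied to paths in the cells meeting $[0,1]^d$, it bounds $\operatorname{diam}([0,1]^d;\overline D)$ by the lower limit of the normalized graph diameters. Fatou's lemma and (B2), with a slightly larger exponent to absorb constants, give the second half of V.

**Cheap paths.** Suppose that, along a subsequence, $\pi_k$ are simple paths from $x_k\to x$ to $y_k\to y$ whose costs tend to $0$. Along a further subsequence, one of two things happens.

- Their Euclidean diameters tend to $0$, so $x=y$.
- Their diameters stay bounded below. By Lemma 5, (E1) and (1), we may then assume that they all use one fixed edge $e$. By (E2), the parts before and after $e$ have diameters tending to $0$. So $e=\{x,y\}$.

In both cases the paths eventually lie in any given neighbourhood of $\{x,y\}$. In particular, $\overline D$ vanishes only on the diagonal and on edges.

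**Axiom II.** Resample all edges not contained in $U$, obtaining $D_k'$ and $\overline D{}'$. Let $K\subset U$ be compact. We claim that for some random $\delta>0$,
$$\overline D{}'(x,y)\le\overline D(x,y)\quad\text{whenever }x,y\in K\text{ and }\overline D(x,y)<\delta.$$
If a pair violates this inequality, its $D_k$-optimal paths leave $U$ for all large $k$. So failure of the claim would give, along a subsequence, simple paths with ends in $K$ and costs tending to $0$ that all leave $U$. This contradicts the description of cheap paths.

By the claim and its symmetric counterpart, the two metrics have the same curves in $K$, with the same lengths. Thus two conditionally independent copies of $\overline D(\cdot,\cdot;U)$, given the edges in $U$, agree almost surely. This proves II.

### 7.2 Uniqueness

Let $\widetilde D$ be a weak LRP metric. We show that the constant sequence $D_n=\widetilde D$ comes from a scheme. This scheme is nondegenerate by V′, so (10) gives $\widetilde D=\mathbb E[\widetilde D(0,\mathbf 1)]\,\overline D$, as required. Note that by V′, almost surely all $\widetilde D$-bounded sets are bounded.

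**The zero set.** Fix $x\ne y$, and let $A,B$ be small closed cubes centred at $x,y$. Let $\mathcal Z$ be the event $\widetilde D(A,B)=0$. Let $\mathcal N$ be the event that no edge joins $2A$ to $2B$.

Two points at distance zero also have internal distance zero in any open set containing both. Cover $A$ and $B$ by tiny balls, and apply II to the union of one ball from each cover. It follows that, on $\mathcal N$, the event $\mathcal Z$ is determined by the edges shorter than any prescribed $\eta>0$. Hence $\mathbb P(\mathcal Z\mid\mathcal N)\in\{0,1\}$.

As the cubes shrink, $\mathbb P(\mathcal N)\to1$. Also $\mathbb P(\mathcal Z)\to0$, because $\widetilde D(x,y)>0$ almost surely. So $\mathbb P(\mathcal Z\cap\mathcal N)=0$ for all sufficiently small cubes.

For each $h>0$, countably many such products $A\times B$ with sides less than $h$ cover the complement of the diagonal. Therefore, almost surely, every zero of $\widetilde D$ off the diagonal is a limit of edges. By (1), it is an edge.

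**The model.** Given $\varepsilon>0$, let long steps be free. For $|x-y|\le\varepsilon$, put
$$w(x,y)=\inf_B\widetilde D(x,y;B),$$
where $B$ ranges over open balls of radius $\varepsilon$ with rational centre that contain $x$ and $y$. By II, this is a model of mesh $\varepsilon$.

The closed cells of side $\varepsilon/(5d)$ that meet the segment $[x,y]$ all lie in one such ball. So $W(z)$ is at most the sum of the internal diameters of a bounded number of fixed cells near $z$. Condition (S1) follows from V′, translation invariance and Hölder's inequality.

Let $D^\varepsilon$ be the distance of this model. Clearly $D^\varepsilon\ge\widetilde D$, and $D^\varepsilon$ vanishes on all edges. It remains to prove $D^\varepsilon\le\widetilde D$, which also gives (S2). For this it suffices to show that each $x$ has a $\delta>0$ such that
$$D^\varepsilon(x,y)\le\widetilde D(x,y)\quad\text{whenever }\widetilde D(x,y)<\delta.\tag{11}$$
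Indeed, along a unit-speed $\widetilde D$-geodesic $P$, the function $t\mapsto D^\varepsilon(P(0),P(t))$ then has pointwise Lipschitz constant at most $1$ everywhere. So it is $1$-Lipschitz.

Almost surely no two edges share an endpoint. Let $x'$ be the other endpoint of the edge at $x$ if there is one, and let $x'=x$ otherwise. Take closed balls $K,K'$ of the same radius, less than $\varepsilon/2$, around $x,x'$. If $x'\ne x$, take them disjoint and joined by no other edge. By compactness and the description of the zero set, $\{y:\widetilde D(x,y)<\delta\}\subset K\cup K'$ for some $\delta>0$.

Let $P:[0,l]\to\mathbb R^d$ be a unit-speed geodesic from $x$ to $y$, with $0<l<\delta$. If $x'\ne x$, the only pair in $K\times K'$ at distance zero is $(x,x')$. Hence the sets of times in $(0,l]$ spent in $K$ and in $K'$ are disjoint and relatively closed. By connectedness, $P((0,l])$ lies in just one of the balls. This is also true if $x'=x$.

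Redefine $P(0)$ as the centre of that ball. The result is a curve of length $l$ inside the ball, so the short step from its centre to $y$ costs at most $l$. Since $D^\varepsilon(x,x')=0$, this proves (11) and completes the proof of Theorem 2. ∎
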